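\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}

\title[A short proof of Suzuki's theorems]{A short proof of Suzuki's theorems on Fano manifolds with large Chern characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suzuki proved that a Fano manifold whose first $m$ Chern characters satisfy suitable lower bounds has a chain of $m$ iterated minimal families of rational curves, and is covered by rational $m$-folds. We give a short proof. We replace the Chern characters by sums of rising factorials of the Chern roots. One exact sequence and Pascal's rule show that passing to a minimal family shifts the index of these classes by one. No Riemann--Roch computation, Bernoulli numbers or characterization of projective space is needed.
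\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. Fano manifolds have positive dimension, subvarieties are closed and irreducible, and Chow rings have rational coefficients. For a class $\alpha$ of codimension $k$ and a number $r\ge0$, we write $\alpha\ge r$ if $\alpha\cdot Z\ge r$ for every $k$-dimensional subvariety $Z$. We write $\alpha\ge\beta$ if $\alpha-\beta\ge0$.

A \emph{minimal family} on a Fano manifold $Y$ is a proper irreducible component $H$ of $\mathrm{RatCurves}^n(Y,y)$, where $y\in Y$ is a general point. We then write $Y\vdash H$. A \emph{chain} of length $i$ is a sequence
\[
X=H_0\vdash H_1\vdash\dots\vdash H_i,
\]
in which $H_0,\dots,H_{i-1}$ are Fano. Let $\underline N_X$ and $\overline N_X$ be the least and the greatest length of a chain whose last member is not Fano.

We prove the two main theorems of Suzuki \cite[Theorems 1.4 and 1.5]{S24}. In both, $X$ is a Fano manifold, $m\ge1$ is an integer, and
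\[
p_k=k!\,\mathrm{ch}_k(X).
\]

\begin{mainthm}\label{A}
Assume that $p_k\ge m+1$ for $1\le k\le m$.
\begin{enumerate}
\item $\underline N_X\ge m$.
\item $X$ is covered by rational varieties of dimension $m$. If $X$ is covered by rational curves of degree $1$ with respect to an ample line bundle $L$, then $X$ is covered by projective spaces of dimension $m$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{B}
Assume that $X$ is covered by rational curves of degree $1$ with respect to an ample line bundle $L$. Let $c\in\{2m+1,\,2m+2\}$, and assume that $p_k\ge(c-2^k)\,c_1(L)^k$ for $1\le k\le m$.
\begin{enumerate}
\item $\overline N_X\ge m$. If every minimal family on $X$ parametrizes curves of $L$-degree $1$, then $\underline N_X\ge m$.
\item $X$ is covered by rational varieties of dimension $m$ and by projective spaces of dimension $m-1$. If $c=2m+2$, then $X$ is covered by projective spaces of dimension $m$.
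\end{enumerate}
\end{mainthm}

``Covered by projective spaces of dimension $r$'' means that a general point lies in the image of a generically injective morphism $f\colon\PP^r\to X$. This is the sense in which the statements are proved in \cite[Lemma 2.4 and Proposition 2.10]{S24}. Our maps also satisfy $f^*L\cong\OO(1)$, so they are closed embeddings whenever $L$ is globally generated.

\subsection*{Previous work}
De Jong and Starr \cite{JS} found rational surfaces through the general point of a Fano manifold with nef $\mathrm{ch}_2$ and pseudo-index at least $3$. Araujo and Castravet \cite{AC} obtained rational threefolds under further hypotheses. Suzuki \cite{S21} and Nagaoka \cite{N} obtained chains of length $m$, and with some exceptions rational $m$-folds, when $\mathrm{ch}_2,\dots,\mathrm{ch}_m$ are nef and $\dim H_1\ge m^2-m-1$. See also Minami \cite{M}.

The only proof of Theorems \ref{A} and \ref{B} that I know is the one in \cite{S24}. Its estimates rest on four successive computations:
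\begin{itemize}
\item a Grothendieck--Riemann--Roch formula for $\mathrm{ch}_j(H_1)$, involving Bernoulli numbers \cite[Proposition 1.3]{AC};
\item its iteration, with recursively defined coefficients $b_{(i,j,k)}$ \cite[\S4]{S21};
\item the solution of this recursion by generating functions \cite{N};
\item the evaluation of the resulting sums over compositions \cite[\S3]{S24}.
\end{itemize}
To obtain rational varieties in Theorem \ref{A}, it also uses a characterization of projective space and a result of Araujo on minimal families \cite[Lemma 2.4(3)]{S24}.

\subsection*{What is new}
The statements are Suzuki's, and the contribution here is the proof.
\begin{itemize}
\item Lemma \ref{shift}, proved directly and then iterated, replaces all four computations. We quote none of them.
\item Generic injectivity in Theorem \ref{A} follows from a simple alternative. Either there is room to avoid a finite set, or one of our estimates is an equality, which forces the map to have degree one.
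\end{itemize}
The overall plan is that of \cite{AC,S21,S24}: bound $2c_1(H)-(\dim H)\ell$ from below, where $\ell$ is the natural polarization of $H$; deduce that the next minimal curves have degree one; take cones. Rising factorials appear in \cite[Proposition 3.5]{S24} as the outcome of the computation. Here they are the starting point.

\section{Standard facts}

Let $Y\vdash H$, with base point $y$. Let $\pi\colon U\to H$ be the universal family and $e\colon U\to Y$ the evaluation map. Let $H^{\sing}\subset H$ be the set of curves that are singular at $y$. Besides the existence of minimal families, we use three foundational facts, which also underlie the earlier proof. See \cite[\S2]{AC} for a review.

\begin{itemize}
\item[(F1)] $H$ is smooth and projective, and $\pi$ is a $\PP^1$-bundle with a section $\sigma\subset U$ such that $e(\sigma)=y$. The bundle $E=e^*T_Y$ is nef on every fibre of $\pi$, and
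\[
T_H\cong\pi_*\bigl((E/T_\pi)(-\sigma)\bigr),
\]
where the relative tangent bundle $T_\pi$ is a subsheaf of $E$ via $de$ (\cite[Chapter II]{Ko}, \cite[Proposition 3.7]{D}).

\item[(F2)] The line bundle $L_H=\OO_U(-\sigma)|_\sigma$ on $\sigma\cong H$ is the pullback of $\OO(1)$ by a finite morphism $H\to\PP^{\dim Y-1}$. So $\ell=c_1(L_H)$ is ample and $\dim H<\dim Y$. The set $H^{\sing}$ is finite, and it is empty if the curves have degree $1$ with respect to an ample line bundle (Kebekus \cite[Theorems 3.3 and 3.4]{Ke}).

\item[(F3)] If a subvariety $Z\subset H$ misses $H^{\sing}$, then $e$ is generically injective on $\pi^{-1}(Z)$ (Miyaoka; see \cite[V.3.7.5]{Ko} and \cite[2.1]{AC}).
\end{itemize}

We record some immediate consequences; compare \cite[Lemma 2.7]{AC}. A line bundle on $U$ is determined by its degree on the fibres and its restriction to $\sigma$. Let $M$ be the one that has degree $1$ on the fibres and is trivial on $\sigma$, and put $\xi=c_1(M)$. Let $\lambda$ be an ample $\mathbb Q$-divisor class on $Y$ of degree $1$ on the curves of $H$. Such a class exists by rescaling. Then
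\begin{equation}\label{xi}
M\cong T_\pi(-\sigma)\cong\OO(\sigma)\otimes\pi^*L_H,
\qquad e^*\lambda=\xi=\sigma+\pi^*\ell .
\end{equation}
Pushing forward $0\to\pi^*L_H\to M\to\OO_\sigma\to0$ gives
\begin{equation}\label{ext}
0\to L_H\to\pi_*M\to\OO_H\to0 .
\end{equation}

By \eqref{xi}, $e^*\lambda$ is positive on every irreducible curve not contained in $\sigma$. Hence $e$ has finite fibres on $U\setminus\sigma$. For a subvariety $Z\subset H$, the \emph{cone} $\widehat Z=e(\pi^{-1}Z)$ is therefore a subvariety through $y$ of dimension $\dim Z+1$.

The operator $T=\pi_*e^*$ lowers codimension by one. By the projection formula,
\begin{equation}\label{pos}
T(\alpha)\cdot Z=\deg\bigl(\pi^{-1}Z\to\widehat Z\bigr)\;(\alpha\cdot\widehat Z).
\end{equation}
Thus $\alpha\ge r$ implies $T(\alpha)\ge r$, for $\alpha$ of positive codimension and $r\ge0$. For such $\alpha$ we also have $\sigma\cdot e^*\alpha=0$, so \eqref{xi} gives
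\begin{equation}\label{rule}
T(\lambda)=1,\qquad T(\lambda\alpha)=\ell\,T(\alpha).
\end{equation}

\section{The shift lemma}

For a vector bundle $V$, a divisor class $\eta$ and $j\ge1$, put
\[
\gamma_j(V,\eta)=\sum_{z}\frac{z(z+\eta)\cdots(z+(j-1)\eta)}{j!},
\]
where $z$ runs over the Chern roots of $V$. Put $\gamma_0(V,\eta)=\operatorname{rank}V$. These classes are additive in exact sequences, and for $j\ge1$ they vanish on trivial bundles. Note that $\gamma_1=c_1$.

\begin{lemma}\label{shift}
We have $T(c_1(Y))=\dim H+2$, and
\[
T\bigl(\gamma_{j+1}(T_Y,\lambda)\bigr)=\gamma_j(T_H,\ell)+\ell^j\qquad(j\ge1).
\]
\end{lemma}

\begin{proof}
We use the standard resolution of a bundle on a $\PP^1$-bundle (cf.\ \cite{St}). Since $E$ is nef on the fibres, $G=\pi_*E$ and $F=\pi_*(E(-\sigma))$ are vector bundles whose formation commutes with base change, and $\pi^*G\to E$ is surjective. Let $K$ be its kernel. Restricting $0\to K\to\pi^*G\to E\to0$ to $\sigma$ gives
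\[
0\to F\to G\to T_yY\otimes\OO_H\to0 .
\]
On each fibre $K$ has no cohomology, so it is a sum of copies of $\OO(-1)$. Hence $K\otimes M$ is a pullback from $H$, and restriction to $\sigma$ shows that it is $\pi^*F$. In the Grothendieck group of $U$ we obtain
\[
[E]-(\dim Y)[\OO_U]=[\pi^*F]-[\pi^*F\otimes M^{-1}].
\]

Apply $\gamma_{j+1}(\,\cdot\,,\xi)$, for $j\ge0$, and use Pascal's rule in the form
\[
\frac{z(z+\xi)\cdots(z+j\xi)}{(j+1)!}
-\frac{(z-\xi)z\cdots(z+(j-1)\xi)}{(j+1)!}
=\xi\,\frac{z\cdots(z+(j-1)\xi)}{j!}.
\]
Since $\xi\cdot\sigma=0$, we have $\xi^2=\xi\cdot\pi^*\ell$. Therefore
\[
e^*\gamma_{j+1}(T_Y,\lambda)=\xi\cdot\gamma_j(\pi^*F,\xi)=\xi\cdot\pi^*\gamma_j(F,\ell).
\]
Pushing forward gives $T(\gamma_{j+1}(T_Y,\lambda))=\gamma_j(F,\ell)$.

Finally, push forward $0\to M\to E(-\sigma)\to(E/T_\pi)(-\sigma)\to0$. As $R^1\pi_*M=0$, (F1) and \eqref{ext} give
\[
[F]=[T_H]+[L_H]+[\OO_H].
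\]
Both formulas follow, because $\gamma_j(L_H,\ell)=\ell^j$.
\end{proof}

\section{Long chains}

Given a chain $X=H_0\vdash\dots\vdash H_i$ with $i\ge1$, put $\ell_s=c_1(L_{H_s})$ for $s\ge1$. Choose an ample $\mathbb Q$-divisor class $\ell_0$ on $X$ of degree $1$ on the curves of $H_1$. Call the chain \emph{linear} if $\ell_{s-1}$ has degree $1$ on the curves of $H_s$ for all $1\le s\le i$. Every chain of length $1$ is linear.

When $X$ is assumed to be covered by rational curves of $L$-degree $1$, we call a chain an \emph{$L$-chain} if $H_1$ parametrizes such curves, and we then take $\ell_0=c_1(L)$. Such an $H_1$ exists at a general point, since curves of degree $1$ cannot degenerate.

Fix $i\ge1$ and define numbers $u_k,v_k$ by
\begin{align*}
P_i(t)&=\frac{t(t+1)\cdots(t+i-1)}{i!}=\sum_{k=1}^{i}u_kt^k,\\
2P_{i+1}(t)-P_i(t)&=P_i(t)\,\frac{2t+i-1}{i+1}=\sum_{k=1}^{i+1}v_kt^k .
\end{align*}
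All $u_k$ and $v_k$ are nonnegative, $u_i=1/i!$, and $v_{i+1}=2/(i+1)!$. Setting $t=1$ and $t=2$ gives
\begin{equation}\label{sums}
\sum u_k=\sum v_k=1,\qquad \sum 2^ku_k=i+1,\qquad \sum 2^kv_k=i+3 .
\end{equation}

Write $T^k$ for the composite of the first $k$ operators $T$ along the chain. Let $q_k=T^k(p_k)$ for $1\le k\le i$; these are numbers. Let $D=T^i(p_{i+1})$; this is a divisor class on $H_i$. Put
\[
d=\dim H_i,\qquad \Delta=2c_1(H_i)-d\,\ell_i .
\]

\begin{lemma}\label{formulas}
For a linear chain of length $i$,
\[
d=\sum_{k=1}^i u_kq_k-(i+1),\qquad
\Delta=\Bigl(\sum_{k=1}^i v_kq_k-(i-1)\Bigr)\ell_i+v_{i+1}D .
\]
\end{lemma}

\begin{proof}
Abbreviate $\gamma_j=\gamma_j(T_X,\ell_0)$. By \eqref{rule}, $T(\ell_{s-1}^{\,j})=\ell_s^{\,j-1}$ for $j\ge1$. Applying Lemma \ref{shift} at each of the $i$ steps therefore gives
\[
T^i(\gamma_i)=d+i+1,\qquad T^i(\gamma_{i+1})=c_1(H_i)+i\,\ell_i .
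\]
By \eqref{rule} again, $\Delta=T^i(2\gamma_{i+1}-\ell_0\gamma_i)-(i-1)\ell_i$. Since $p_k$ is the sum of the $k$-th powers of the Chern roots of $T_X$,
\[
\gamma_i=\sum_{k=1}^i u_k\,p_k\,\ell_0^{\,i-k},\qquad
2\gamma_{i+1}-\ell_0\gamma_i=\sum_{k=1}^{i+1}v_k\,p_k\,\ell_0^{\,i+1-k}.
\]
It remains to note that $T^i(p_k\ell_0^{\,j-k})=q_k\ell_i^{\,j-i}$ for $k\le i\le j$. Indeed, by \eqref{rule} the first $k$ steps give $q_k\ell_k^{\,j-k}$, and each further step lowers the exponent by one.
\end{proof}

\begin{prop}\label{chains}
\leavevmode
\begin{enumerate}
\item[(a)] Under the hypotheses of Theorem \ref{A}, every chain of length $i\le m$ is linear, and $H_i$ is Fano if $i<m$. If a chain of length $m$ has $\dim H_m=0$, then $q_m=m+1$.
\item[(b)] Under the hypotheses of Theorem \ref{B}, every $L$-chain of length $i<m$ is linear, and $H_i$ is Fano. If $c=2m+2$, then every $L$-chain of length $m$ is also linear.
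\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the length, so suppose that a linear chain of length $i$ is given. We need two observations. First, if $d>0$ and $\Delta$ is nef, then $2c_1(H_i)=d\,\ell_i+\Delta$ is ample, so $H_i$ is Fano. Second, suppose that $C$ is a curve of a minimal family $H_{i+1}$ on $H_i$. Then $c_1(H_i)\cdot C=\dim H_{i+1}+2\le d+1$ by Lemma \ref{shift} and (F2). Hence
\begin{equation}\label{test}
\ell_i\cdot C\ge2\quad\Longrightarrow\quad\Delta\cdot C\le2 .
\end{equation}

(a) Let $i\le m$. By \eqref{pos}, $q_k\ge m+1$ for all $k\le i$. Lemma \ref{formulas} and \eqref{sums} give $d\ge m-i$, with equality only if $q_i=m+1$. For $i=m$ this is the last assertion.

Now let $i<m$, so that $d>0$ and $D\ge m+1$. Write the second formula of Lemma \ref{formulas} as $\Delta=w\,\ell_i+v_{i+1}D$. Then
\[
w\ \ge\ (m+1)(1-v_{i+1})-(i-1)\ \ge\ 0,
\]
because $1-v_{i+1}\ge(i-1)/(i+1)$. So every irreducible curve $C\subset H_i$ satisfies
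\[
\Delta\cdot C\ \ge\ w+v_{i+1}(m+1)\ \ge\ m-i+2\ \ge\ 3 .
\]
Thus $H_i$ is Fano, and by \eqref{test} every extension of the chain by one step is linear.

(b) Let $i<m$. By \eqref{pos} and \eqref{rule}, $q_k\ge c-2^k$ and $D\ge(c-2^{i+1})\ell_i$. Lemma \ref{formulas} and \eqref{sums} give
\[
d\ge c-2i-2,\qquad \Delta\ge(c-2i-2)\,\ell_i .
\]
As $c-2i-2\ge1$, the manifold $H_i$ is Fano. If $i+1<m$ or $c=2m+2$, then $c-2i-2\ge2$, and by \eqref{test} every extension of the chain by one step is linear.
\end{proof}

Proposition \ref{chains} proves part (1) of both theorems.

\section{Rational varieties and projective spaces}

Take a chain of length $r$ whose first base point is a general point $x\in X$, and take a point $h\in H_r$. Define subvarieties $Z_s\subset H_s$ by
\[
Z_r=\{h\},\qquad Z_{s-1}=\widehat{Z_s}.
\]
Then $x\in Z_0$ and $\dim Z_0=r$. Let $\delta_s$ be the degree of $\pi^{-1}Z_s\to Z_{s-1}$, and put $\delta=\delta_1\cdots\delta_r$. The following construction is that of \cite[Lemma 2.3]{AC}.

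\begin{lemma}\label{cone}
If the chain is linear, there is a finite surjective morphism $f\colon\PP^r\to Z_0$ of degree $\delta$ such that $f^*\ell_0$ is the hyperplane class.
\end{lemma}

\begin{proof}
Start with $\PP^0\to Z_r$. Suppose that a finite surjection $g\colon\PP^k\to Z_s$ pulls $\ell_s$ back to the hyperplane class. The universal family over $H_s$ is $\PP(\pi_*M)$, and the pullback of \eqref{ext} by $g$ splits, since $H^1(\PP^k,\OO(1))=0$. So the pulled-back family is $\PP(\OO\oplus\OO(1))$. This is the blow-up of $\PP^{k+1}$ at a point. Its exceptional divisor is the pullback of $\sigma$, and $\xi$ becomes the hyperplane class of $\PP^{k+1}$.

As $e$ contracts $\sigma$, it induces a surjection $\PP^{k+1}\to Z_{s-1}$ of degree $\delta_s\deg g$. By \eqref{xi} this map pulls $\ell_{s-1}$ back to the hyperplane class, and in particular it is finite. Repeat until $Z_0$ is reached.
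\end{proof}

\begin{proof}[Proof of part \textup{(2)} of Theorems \ref{A} and \ref{B}]
\emph{Projective spaces.} For a linear $L$-chain of length $r$, Lemma \ref{cone} gives $f^*L\cong\OO(1)$. Then $\delta\,(c_1(L)^r\cdot Z_0)=1$, so $\delta=1$ and $f$ is generically injective. Proposition \ref{chains} supplies such chains with $r=m$ in Theorem \ref{A}. In Theorem \ref{B} it supplies them with $r=m-1$, and with $r=m$ if $c=2m+2$. (For $r=0$ there is nothing to prove.)

\smallskip
\emph{Rational $m$-folds in Theorem \ref{B}.} Take an $L$-chain of length $m$ and any $h\in H_m$. Then $Z_{m-1}$ is a rational curve. The first $m-1$ steps of the chain are linear, so $H_s^{\sing}=\emptyset$ for $1\le s\le m-1$ by (F2). For these $s$, (F3) shows that $Z_{s-1}$ is birational to $\pi^{-1}Z_s$, and hence to $Z_s\times\PP^1$. So $Z_0$ is a rational $m$-fold through $x$.

\smallskip
\emph{Rational $m$-folds in Theorem \ref{A}.} All chains of length $m$ are linear. By Lemma \ref{cone}, it suffices to choose one of them, and a point $h$, with $\delta=1$.

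We build the chain together with finite sets $S_s\subset H_s$, starting from $S_0=\emptyset$. For $1\le s\le m$ the manifold $H_{s-1}$ is Fano, so it has positive dimension. Take its general base point outside $S_{s-1}$, choose a minimal family $H_s$ there, and put
\[
S_s=H_s^{\sing}\cup\pi\bigl(e^{-1}(S_{s-1})\bigr).
\]
This set is finite, by (F2) and because $e$ has finite fibres on $U\setminus\sigma$.

If $\dim H_m>0$, choose $h\notin S_m$. Whenever $Z_s$ misses $S_s$, its cone $Z_{s-1}$ misses $S_{s-1}$, and $\delta_s=1$ by (F3). By descending induction, $\delta=1$.

If $\dim H_m=0$, let $h$ be its only point. Proposition \ref{chains}(a), formula \eqref{pos} and the hypothesis on $p_m$ give
\[
m+1=q_m=\delta\,(p_m\cdot Z_0)\ge\delta\,(m+1).
\]
So again $\delta=1$.
\end{proof}

\end{document}
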